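\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zq}{\Z/q\Z}
\newcommand{\zm}{\Z/m\Z}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Product-free subsets of finite solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let $G$ be a non-trivial finite solvable group and let $m$ be the exponent of its abelianisation. We prove that the largest density of a product-free subset of $G$ is
$\max_{d\mid m}\lfloor (d+1)/3\rfloor/d$, except possibly when $m=7$ and $G$ has even order. This extends the theorem of Green and Ruzsa on abelian groups. It determines the size of the largest product-free subset in every group of odd order and in every supersolvable group. When $G$ has odd order and all prime divisors of $m$ are congruent to $1$ modulo $3$, we also classify the product-free subsets of the largest size.
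\end{abstract}
\maketitle

\section{Introduction}

\noindent
We call a subset $A$ of a group $G$ \emph{product-free} if $xy\notin A$ whenever $x,y\in A$, where $x=y$ is allowed. In additive notation such a set is called \emph{sum-free}. For a non-trivial finite group $G$, let $\mu(G)$ be the largest value of $|A|/|G|$ over the product-free subsets $A$ of $G$.

\vspace{2mm}
\noindent
Throughout, $m$ denotes the exponent of $G/[G,G]$. If $d$ divides $m$ then $G$ maps onto $\Z/d\Z$, which contains a sum-free interval with $\lfloor (d+1)/3\rfloor$ elements. Taking inverse images gives
\begin{equation}\label{lower}
\mu(G)\;\geq\;\nu(m):=\max_{d\mid m}\frac1d\left\lfloor\frac{d+1}{3}\right\rfloor .
\end{equation}
We say that $G$ is of \emph{type III} if $m>1$ and all prime divisors of $m$ are congruent to $1$ mod $3$.

\vspace{2mm}
\noindent
For abelian groups \eqref{lower} is an equality. Diananda and Yap \cite{DY} proved this outside type III, and Rhemtulla and Street \cite{RS} proved it for elementary abelian groups. The remaining groups of type III were settled over thirty years later by Green and Ruzsa \cite{GR}.

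\vspace{2mm}
\noindent
The problem of finding $\mu(G)$ for non-abelian $G$ goes back to Babai and S\'os \cite{BS}, and Kedlaya \cite{Ked} gives its history. Gowers \cite{Gow} showed that $\mu(G)$ can be arbitrarily small, and Keevash, Lifshitz and Minzer \cite{KLM} found the extremal sets in large alternating groups. For solvable groups \eqref{lower} gives $\mu(G)\geq 2/7$. As far as we know, however, the exact value has not been determined even for non-abelian $p$-groups with $p\equiv1\pmod 3$. Our main result is the following.

\begin{thm}\label{main}
Let $G$ be a non-trivial finite solvable group. If $m\neq7$, or if $G$ has odd order, then $\mu(G)=\nu(m)$.
\end{thm}

\noindent
Groups of odd order are solvable by the Feit--Thompson theorem, and a supersolvable group of even order has a subgroup of index $2$. We therefore obtain:

\begin{cor}
Let $G$ be a non-trivial finite group which has odd order or is supersolvable (for instance, nilpotent). Then $\mu(G)=\mu(G/[G,G])=\nu(m)$.
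\end{cor}

\noindent
We have not been able to settle the solvable groups of even order with $m=7$. For these we prove only that
\begin{equation}\label{exception}
2/7\;\leq\;\mu(G)\;<\;16/49 .
\end{equation}

\vspace{2mm}
\noindent
Our second theorem describes the extremal sets in groups of odd order and type III. Here $m=6k+1$ for some $k\geq1$. We write $[a,b]$ for the set of residues of the integers $a,a+1,\dots,b$, and $X^2$ for $\{xy:x,y\in X\}$. Given a surjective homomorphism $\pi:G\to\zm$ and sets $X\subset\pi^{-1}(2k)$ and $Y\subset\pi^{-1}(4k+1)$, put
$$
A(\pi,X,Y)=X\cup Y\cup\Big(\pi^{-1}[2k+1,4k]\setminus(X^2\cup Y^2)\Big).
$$

\begin{thm}\label{clas}
Let $G$ be a group of odd order and type III, with $m=6k+1$. The product-free subsets of $G$ of the largest size are exactly the sets

\vspace{1mm}
\noindent
(i) $A(\pi,\emptyset,\emptyset)$,\qquad (ii) $A(\pi,xK,\emptyset)$,\qquad (iii) $A(\pi,xK,x^{-1}K)$,

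\vspace{1mm}
\noindent
where $\pi:G\to\zm$ is a surjective homomorphism, $\pi(x)=2k$, and $K$ is a subgroup of $\ker\pi$ normalised by $x$.
\end{thm}

\noindent
For abelian groups this classification is due to Balasubramanian, Prakash and Ramana \cite{BPR}. In the present setting $\pi$ need not split, $K$ need not be normal in $G$, and $x^m$ need not lie in $K$.

\vspace{2mm}
\noindent
Outside type III, Theorem \ref{main} follows quickly from the theorem of Brandt and Thomass\'e on dense triangle-free graphs, so almost all of our work concerns type III. There we keep the plan of Green and Ruzsa \cite{GR}: find a character at which $A$ has a large Fourier coefficient, study the densities of $A$ on its fibres, and pair the fibre over $i$ with the fibre over $2i$. The use of multiplicities to control non-linear representations is that of Gowers \cite{Gow}. We strengthen the resulting estimates by using the positivity of the third moment of a positive definite function. This positivity is familiar from the Krein conditions for strongly regular graphs and from the work of Kelley and Meka \cite{KM}. For Theorem \ref{clas} we take from \cite{BPR} the classification in cyclic groups, and the reduction to it through the fibres that are more than half full.

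\section{Preliminaries}

\subsection{Notation}
All groups are finite. For a subset $X$ of a group $N$ we put $\mu_N(X)=|X|/|N|$. The symbol $\E$ denotes the average over $G$, and $\E_A$ the average over a non-empty subset $A$. We write $e(t)=e^{2\pi it}$. All representations are unitary.

\subsection{The Values of $\nu(m)$}
If $m$ has a prime divisor congruent to $2$ mod $3$, and $p$ is the least of these, then $\nu(m)=\frac13+\frac1{3p}$. If it has none and $3\mid m$, then $\nu(m)=\frac13$. In type III we have $\nu(m)=\frac13-\frac1{3m}$, every divisor of $m$ is congruent to $1$ mod $6$, and the first possible values of $m$ are $7,13,19,31,37,43,49$.

\subsection{Fibres}\label{fibres}
Let $A\subset G$ be product-free and let $\pi:G\to\zq$ be a surjective homomorphism with kernel $N$. We set $A_i=A\cap\pi^{-1}(i)$ and $\alpha_i=|A_i|/|N|$. Thus $\sum_i\alpha_i=q\,\mu_G(A)$.

\begin{lem}\label{pair}
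If one of the three numbers $\alpha_i,\alpha_j,\alpha_{i+j}$ is positive, the other two have sum at most $1$. In particular, $\alpha_i+\alpha_{2i}\leq1$ for every $i$.
\end{lem}

\begin{proof}
If $a\in A_i$, then $aA_j$ and $A_{i+j}$ are disjoint subsets of one coset of $N$. The same holds for $A_ia$ and $A_{i+j}$ if $a\in A_j$, and for $A_i$ and $aA_j^{-1}$ if $a\in A_{i+j}$.
\end{proof}

\subsection{Sum-free Subsets of Cyclic Groups}
For a prime $q$, the Cauchy--Davenport theorem states that $|B+C|\geq\min(q,|B|+|C|-1)$ for non-empty $B,C\subset\zq$. Hence for a prime $q=6k+1$ a sum-free subset of $\zq$ has at most $2k$ elements. The next result is needed only for Theorem \ref{clas}.

\begin{thm}[{\cite[Section 4.2]{BPR}}]\label{cyclic}
Let $\zm$ be of type III, with $m=6k+1$. Every sum-free subset of $\zm$ with $2k$ elements is carried by an automorphism of $\zm$ to one of
$$[2k+1,4k],\qquad [2k,4k-1],\qquad \{2k,4k+1\}\cup[2k+2,4k-1].$$
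\end{thm}

\subsection{An Application of Olson's Theorem}
Olson \cite{Ol} proved the following substitute for Kneser's theorem. If $X$ and $Y$ are non-empty finite subsets of a group, there are a non-empty set $S\subset XY$ and a subgroup $H$ such that $|S|\geq|X|+|Y|-|H|$, and either $HS=S$ or $SH=S$.

\begin{lem}\label{olson}
Let $X,Y,Z$ be non-empty subsets of a group $N$ with $XY\cap Z=\emptyset$ and $\mu_N(X)+\mu_N(Y)+\mu_N(Z)=1+\epsilon$, where $\epsilon>0$. Let $W$ be any one of $X,Y,Z$. Then there are a proper subgroup $H$ of $N$ and a union $\widetilde W\neq N$ of left cosets of $H$, or of right cosets of $H$, such that $W\subset\widetilde W$ and
$$\mu_N(\widetilde W\setminus W)\leq\mu_N(H)-\epsilon .$$
In particular, $H$ has index at most $1/\epsilon$.
\end{lem}

\begin{proof}
For $W=Z$, take $S$ and $H$ from Olson's theorem and put $\widetilde W=N\setminus S$. Then $\mu_N(\widetilde W)\leq\mu_N(Z)+\mu_N(H)-\epsilon$. The subgroup $H$ is proper because $\emptyset\neq S\neq N$. The other two cases follow in the same way from $ZY^{-1}\cap X=\emptyset$ and $X^{-1}Z\cap Y=\emptyset$.
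\end{proof}

\subsection{Degrees of Representations}
The following lemma is proved by standard Clifford theory.

\begin{lem}\label{degree}
Let $G$ be a solvable group of type III and let $p$ be the least prime divisor of $m$. Every irreducible representation of $G$ of degree $d>1$ has $d\geq p$.
\end{lem}

\begin{proof}
Each non-trivial quotient of $G$ has a non-trivial abelian quotient. Its order is therefore divisible by a prime $p'\geq p$ with $p'\equiv1\pmod6$.

Suppose that $\rho$ is irreducible of degree $d$ with $1<d<p$. Let $\Gamma=\rho(G)$, and let $Z$ be its centre, which consists of scalars. If $\Gamma$ had an abelian normal subgroup not contained in $Z$, it would permute the isotypic components of this subgroup transitively.Their number lies between $2$ and $d$, so $p'$ would divide $d!$, which is false.

Now let $E/Z$ be a minimal normal subgroup of $\Gamma/Z$. It is an elementary abelian $\ell$-group for some prime $\ell$, and by the previous paragraph the centre of $E$ is $Z$. The commutator therefore defines a non-degenerate $\Gamma$-invariant alternating form on $E/Z$. Thus $|E/Z|=\ell^{2a}$ with $a\geq1$, and the irreducible constituents of $\rho|_E$ have degree $\ell^a\leq d$.

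The action of $\Gamma$ on $E/Z$ is irreducible, and hence non-trivial. So a prime $p'$ as above divides
$$|\mathrm{Sp}_{2a}(\ell)|=\ell^{a^2}\prod_{i=1}^a(\ell^i-1)(\ell^i+1).$$
As $p'>\ell^a$, we must have $p'=\ell^a+1$. This is impossible, since $6$ divides $p'-1$.
\end{proof}

\subsection{Sets of Density Greater than $1/3$}
The Andr\'asfai graph $\Gamma_j$ is the Cayley graph of $\Z/(3j-1)\Z$ with connection set $[j,2j-1]$. The theorem of Brandt and Thomass\'e \cite{BT} (see also \cite{LPR}) concerns maximal triangle-free graphs on $n$ vertices with minimum degree greater than $n/3$. It states that identifying vertices with equal neighbourhoods in such a graph produces an Andr\'asfai graph or a Vega graph. The only property of Vega graphs that we need is that none of them is regular.

\begin{lem}\label{third}
Every non-trivial finite group $G$ satisfies $\mu(G)\leq\max(1/3,\nu(m))$.
\end{lem}

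\begin{proof}
Let $A$ be product-free of density $\alpha>1/3$. Note that $\alpha\leq1/2$, since $aA\cap A=\emptyset$ for $a\in A$. Define a graph $\Gamma$ on $G$ by joining $x$ and $y$ when $xA\cap yA=\emptyset$. It is triangle-free, and $x$ is joined to every element of $xA$.

Define a second graph $\Gamma'$ by joining two vertices when they have no common neighbour in $\Gamma$. It contains $\Gamma$. It is triangle-free because $\alpha>1/3$, and it is maximal triangle-free by its definition. Moreover $G$ acts transitively on $\Gamma'$ by left multiplication. The graph obtained from $\Gamma'$ by identifying vertices with equal neighbourhoods is therefore regular, so it is some $\Gamma_j$. The identified classes have equal size, whence $\alpha\leq j/(3j-1)$.

If $j=1$, then $G$ has a subgroup of index $2$ and $\nu(m)=1/2$. If $j\geq2$, the pairs of vertices of $\Gamma_j$ with $j-1$ common neighbours are the pairs of consecutive residues. So $G$ acts through the dihedral group. If some element acts as a reflection, then again $\nu(m)=1/2$. Otherwise $G$ maps onto $\Z/(3j-1)\Z$, and $\nu(m)\geq j/(3j-1)$.
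\end{proof}

\section{A Sketch of the Proofs of Theorems \ref{main} and \ref{clas}}

\noindent
Both theorems will be deduced from the following proposition, in which we use the notation of Subsection \ref{fibres}.

\begin{prop}\label{mainprop}
Let $G$ be a solvable group of type III and let $A\subset G$ be product-free of density $\alpha\geq\nu(m)$. Suppose that $m\neq7$, or that $|G|$ is odd, or that $\alpha\geq16/49$. Then there are a divisor $q=6k+1>1$ of $m$, a surjective homomorphism $\pi:G\to\zq$, and disjoint sets $B_1,\dots,B_{2k}\subset\zq$, each with one or two elements, such that
$$\pi(A)\subset B_1\cup\dots\cup B_{2k}\qquad\text{and}\qquad\sum_{i\in B_j}\alpha_i\leq1\quad(1\leq j\leq2k).$$
\end{prop}

\noindent
As observed in \cite{GR}, the conclusion holds whenever
\begin{equation}\label{middle}
\pi(A)\subset[k+1,5k].
\end{equation}
Indeed, doubling maps $[k+1,2k]\cup[4k+1,5k]$ bijectively onto $[2k+1,4k]$. So $[k+1,5k]$ splits into $2k$ pairs $\{i,2i\}$, to which Lemma \ref{pair} applies.

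\vspace{2mm}
\noindent
In Section \ref{character} we show that $A$ has a large Fourier coefficient at a character of degree one, and this character supplies $\pi$. When $m\geq31$ the coefficient is large enough to force \eqref{middle} at once.

\vspace{2mm}
\noindent
The exponents $7$, $13$ and $19$ require inequalities involving three fibres. The kernel $N$ may have subgroups of index $2$, $3$ or $5$, which does not happen in an abelian group of type III, and these make Lemma \ref{olson} too weak as it stands. However, no such subgroup can be normal in $G$, and this allows us to improve the lemma. We then prove \eqref{middle} for $m=7$, and $|\pi(A)|\leq2k+2$ for $m=13$ and $m=19$.

\section{Finding a Character}\label{character}

\subsection{A third moment inequality}
Let $A$ be a product-free subset of $G$ of density $\alpha>0$, and put $L=\alpha^{-1}-1$. For an irreducible representation $\rho$ of degree $d_\rho$, let $M_\rho=\E_A\,\rho$. Sums over $\rho$ will run over the non-trivial irreducible representations, up to equivalence. By Fourier inversion,
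$$
u(x):=\frac{|G|\,|A\cap xA|}{|A|^2}-1=\sum_\rho d_\rho\tr\big(M_\rho M_\rho^*\rho(x)^*\big).
$$
The function $u$ is real and positive definite, has mean zero, and satisfies $u\leq u(1)=L$. Since $A$ is product-free, $u=-1$ on $A$. Put $V=\E u^2$. Computing $u(1)$, $\E u^2$ and $\E_Au$ gives
\begin{gather}
\sum_\rho d_\rho\tr(M_\rho M_\rho^*)=L,\qquad
\sum_\rho d_\rho\tr\big((M_\rho M_\rho^*)^2\big)=V,\label{parseval}\\
\sum_\rho d_\rho\tr(M_\rho M_\rho^*M_\rho^*)=-1.\label{triple}
\end{gather}

\begin{lem}\label{krein}
We have $V\geq\dfrac{49-4L}{25L+20}$.
\end{lem}

\begin{proof}
By the Schur product theorem $u^3$ is positive definite, so $\E u^3\geq0$. The function $(L-u)(u-\frac25)^2$ is non-negative, and on $A$ it equals $\frac{49}{25}(L+1)=\frac{49}{25\alpha}$. Hence
$$
\tfrac{49}{25}\leq\E(L-u)(u-\tfrac25)^2=-\E u^3+(L+\tfrac45)V+\tfrac4{25}L ,
$$
and the lemma follows.
\end{proof}

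\noindent
Let $\sigma$ be the largest singular value of any $M_\rho$ with $\rho$ non-trivial. By \eqref{parseval}, $\sigma^2\geq V/L$. Lemma \ref{krein} gives the following bounds.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\alpha\geq & L\leq & V\geq & \sigma^2\geq\\ \hline
2/7 & 5/2 & 26/55 & 0.189\\
4/13 & 9/4 & 32/61 & 0.233\\
10/31 & 21/10 & 14/25 & 4/15\\
16/49 & 33/16 & 652/1145 & 0.276
\end{array}
\end{equation}

\noindent
Put $D_\rho=d_\rho$ if $\rho$ is equivalent to its complex conjugate, and $D_\rho=2d_\rho$ otherwise. Conjugate representations give the same singular values. So a singular value $s$ of $M_\rho$ is counted at least $D_\rho$ times in \eqref{parseval}, and
\begin{equation}\label{mult}
r:=L-D_\rho s^2\geq0,\qquad V\leq D_\rho s^4+r^2=\frac{(L-r)^2}{D_\rho}+r^2.
\end{equation}

\subsection{Excluding non-linear representations}

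\begin{lem}\label{seven}
If $\alpha\geq16/49$ and $\sigma$ is a singular value of $M_\rho$, then $D_\rho\neq7$.
\end{lem}

\begin{proof}
Suppose that $D_\rho=7$. A self-conjugate irreducible representation of odd degree can be realised over the reals, so we may regard $M=M_\rho$ as a real $7\times7$ matrix.

Put $r=L-7\sigma^2$. By \eqref{table} we have $V>0.569$ and $r<0.131$. The convex function $\frac17(\frac{33}{16}-r)^2+r^2$ is less than $0.568$ at $r=0.08$ and at $r=0.131$. So \eqref{mult} gives $r<0.08$. From $V-r^2\leq7\sigma^4$ and $7\sigma^2\leq L$ we then get
$$0.532<\sigma<0.543 .$$

Write $M=\sigma wv^{T}+M'$, where $v,w$ are real unit vectors, $M'v=0$ and $(M')^{T}w=0$. By \eqref{parseval}, $\|M'\|\leq\sqrt{r/7}<0.107$. Put $\theta=-\langle v,w\rangle$. The summand $\sigma^2ww^T$ of $MM^*$ contributes $-7\sigma^3\theta$ to \eqref{triple}. All the remaining terms together contribute at most $\sigma r$ in absolute value. Therefore
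$$
\sigma\theta\geq\frac{1-\sigma r}{7\sigma^2}\geq\frac{1-0.543r}{33/16-r}>0.482,\qquad\text{and so}\quad\theta>0.887 .
$$
Let $z=(v-w)/\|v-w\|$, so that $\langle z,v\rangle=-\langle z,w\rangle=\sqrt{(1+\theta)/2}$. The projections of $z$ onto $v^\perp$ and onto $w^\perp$ both have squared length $(1-\theta)/2$. Hence
\begin{equation}\label{half}
\langle Mz,z\rangle\leq-\frac{\sigma+\sigma\theta}{2}+\|M'\|\,\frac{1-\theta}{2}<-0.507+0.107\times0.057<-\frac12 .
\end{equation}

Consider the positive definite function $\phi(x)=\langle\rho(x)z,z\rangle$. It satisfies $|\phi|\leq1$, $\E\phi=0$, $\E\phi^2=1/7$ and $\E\phi^3\geq0$. For $F(t)=(1-t)(t-\frac15)^2$ we obtain
$$\E F(\phi)\leq\tfrac75\cdot\tfrac17+\tfrac1{25}=\tfrac6{25}.$$
On the other hand, the function equal to $F(t)$ for $t\leq\frac15$ and to $0$ for $t\geq\frac15$ is convex, non-negative and non-increasing, and it is at most $F$ on $[-1,1]$. By \eqref{half} we have $\E_A\phi<-\frac12$, so Jensen's inequality on $A$ gives
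$$\E F(\phi)>\alpha F(-\tfrac12)\geq\tfrac{16}{49}\cdot\tfrac32\cdot\tfrac{49}{100}=\tfrac6{25}.$$
This is a contradiction.
\end{proof}

\begin{prop}\label{large}
Let $G$ be a solvable group of type III and let $A\subset G$ be product-free of density $\alpha\geq\nu(m)$. In each of the following cases there is a non-trivial character $\gamma$ of degree one with the stated property.

\vspace{1mm}
\noindent
(i) If $m\geq31$ or $\alpha\geq16/49$, then $|\E_A\gamma|>0.516$.

\noindent
(ii) If $m=13$ or $m=19$, then $|\E_A\gamma|>0.482$.

\noindent
(iii) If $m=7$ and $|G|$ is odd, then $\operatorname{Re}\E_A\gamma\leq-2/5$.
\end{prop}

\begin{proof}
For (i) and (ii), let $\sigma$ be attained at $\rho$. By \eqref{table} it is enough to prove that $d_\rho=1$.

In case (i) we have $\alpha\geq10/31$, so $D_\rho\leq L/\sigma^2<8$. If $d_\rho>1$, Lemma \ref{degree} shows that $D_\rho=7$ and $7\mid m$. If $m\geq31$, this forces $m\geq49$. Thus $\alpha\geq16/49$ under either hypothesis, which contradicts Lemma \ref{seven}. In case (ii) we have $D_\rho\leq L/\sigma^2<10$, and Lemma \ref{degree} gives $d_\rho=1$.

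For (iii), take real parts in \eqref{triple} and compare with \eqref{parseval}. This shows that, for some non-trivial $\rho$, the Hermitian matrix $\frac12(M_\rho+M_\rho^*)$ has an eigenvalue at most $-1/L\leq-2/5$. In particular, $M_\rho$ has a singular value $s\geq2/5$.

Suppose that $d_\rho>1$. A group of odd order has no non-trivial self-conjugate irreducible representation, so $D_\rho\geq14$ by Lemma \ref{degree}. In \eqref{mult} we then have $0\leq r\leq0.26$, and
$$V\leq\tfrac1{14}(\tfrac52-r)^2+r^2\leq\tfrac{25}{56}<\tfrac{26}{55}.$$
This contradicts \eqref{table}.
\end{proof}

\section{Proof of Proposition \ref{mainprop}}

\noindent
Under the hypotheses of Proposition \ref{mainprop}, at least one case of Proposition \ref{large} applies. Let $\gamma$ be the character it provides and let $q=6k+1$ be the order of $\gamma$. Then $q\mid m$, and $\gamma(x)=e(\pi(x)/q)$ for a surjective homomorphism $\pi:G\to\zq$ with kernel $N$. We have
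\begin{equation}\label{total}
\sum_i\alpha_i=q\alpha\geq2k,\qquad\sum_i\alpha_ie(i/q)=q\alpha\,\E_A\gamma .
\end{equation}

\subsection{When $m\geq31$ or $\alpha\geq16/49$}
We prove \eqref{middle}. Suppose that $\alpha_t>0$ for some integer $t$ with $|t|\leq k$. By Lemma \ref{pair}, the numbers $\alpha_i+\alpha_{i+t}$ lie between $0$ and $1$. Let $h$ be the function on $\mathbb R/\Z$ which equals $\alpha_i+\alpha_{i+t}$ on the arc of length $1/q$ centred at $i/q$. Its mean is $2\alpha$. Comparison with the indicator function of an arc of length $2\alpha$ gives
$$
2\alpha|\E_A\gamma|\cos\Big(\frac{\pi t}{q}\Big)\frac{\sin(\pi/q)}{\pi/q}
=\left|\int_0^1h(y)e(y)\,dy\right|\leq\frac{\sin2\pi\alpha}{\pi}.
$$
The function $\cos(\frac\pi6-\frac y6)\frac{\sin y}{y}$ is log-concave for $0\leq y\leq\pi/7$. It equals $\sqrt3/2$ at $y=0$ and exceeds $0.87$ at $y=\pi/7$, so it is at least $\sqrt3/2$ on this range. We take $y=\pi/q$ and note that $\pi k/q=\frac\pi6-\frac y6$. Since $10/31\leq\alpha\leq1/2$, we obtain
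$$
|\E_A\gamma|\leq\frac{\sin2\pi\alpha}{\sqrt3\,\pi\alpha}\leq\frac{31\sin(20\pi/31)}{10\sqrt3\,\pi}<0.512 .
$$
This contradicts Proposition \ref{large}(i).

\subsection{Inequalities for three fibres}
In the remaining cases $q=m$ is one of the primes $7$, $13$, $19$.

\begin{lem}\label{notnormal}
A normal subgroup $H$ of $N$ of index $2$, $3$ or $5$ is not normalised by any element of $G\setminus N$.
\end{lem}

\begin{proof}
Otherwise $H$ is normal in $G$, because $q$ is prime. Since $q\geq7$, the group $G/N$ acts trivially on $N/H$. As $G/N$ is cyclic, $G/H$ is abelian. Its order is divisible by $2$, $3$ or $5$, which is impossible in type III.
\end{proof}

\noindent
To apply Lemma \ref{olson} to the fibres over $i$, $j$ and $i+j$, we choose $x\in\pi^{-1}(i)$ and $y\in\pi^{-1}(j)$ and write
\begin{equation}\label{XYZ}
A_i=xX,\qquad A_j=Yy,\qquad A_{i+j}=xZy .
\end{equation}
Then $X,Y,Z\subset N$ and $XY\cap Z=\emptyset$.

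\begin{lem}\label{four3}
If $(i,j)\neq(0,0)$ and $\alpha_i,\alpha_j,\alpha_{i+j}$ are positive, then
$\alpha_i+\alpha_j+\alpha_{i+j}\leq4/3$.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{olson}, each of $X,Y,Z$ lies in a coset of a subgroup of index $2$ in $N$. So each has density at most $1/2$, and therefore greater than $1/3$. Hence, for $l\in\{i,j,i+j\}$, there is a unique subgroup $H_l$ of index $2$ in $N$ such that $A_l$ lies in one left coset of $H_l$ in $G$.

The set $X$ lies in a coset of $H_i$, and $Y$ lies in a coset of $yH_jy^{-1}$. If these subgroups were distinct, then for every $n\in N$ we would have
$$\mu_N(X\cap nY^{-1})\geq\tfrac14-(\tfrac12-\alpha_i)-(\tfrac12-\alpha_j)>0,$$
because $\alpha_i+\alpha_j>5/6$. This would give $XY=N$, which is false. Thus $H_i=yH_jy^{-1}$.

Each of $X$ and $Y$ fills more than half of its coset, so $XY$ is a whole coset of $H_i$, and $Z$ lies in the other coset. It follows that $H_{i+j}=y^{-1}H_iy=H_j$. Interchanging $i$ and $j$ gives $H_j=xH_ix^{-1}$ and $H_{i+j}=H_i$. So $H_i=H_j$, and this subgroup is normalised by both $x$ and $y$. This contradicts Lemma \ref{notnormal}.
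\end{proof}

\begin{lem}\label{eight7}
If $|G|$ is odd, $i\neq0$ and $\alpha_{2i}>0$, then $2\alpha_i+\alpha_{2i}\leq8/7$.
\end{lem}

\begin{proof}
Suppose not, so that $\alpha_i>0$. Take $j=i$ and $y=x$ in \eqref{XYZ}. Then $Y=xXx^{-1}$. By Lemma \ref{olson} there is a subgroup $H$ of $N$ of index $h\in\{3,5\}$ such that $X$ lies in a union $\widetilde X$ of cosets of $H$, with
$$\mu_N(\widetilde X\setminus X)<\frac1h-\frac17 .$$
A transitive permutation group of odd order and degree $3$ or $5$ is cyclic, so $H$ is normal in $N$. By Lemma \ref{notnormal}, the subgroup $H'=xHx^{-1}$ differs from $H$. Each coset of $H$ therefore meets each coset of $H'$ in a set of density $h^{-2}$.

If $\widetilde X$ contains at least two cosets, then for every $n\in N$ we have
$$\mu_N(X\cap nY^{-1})\geq\frac4{h^2}-2\Big(\frac1h-\frac17\Big)>0 .$$
This gives $XY=N$, which is false. So $\widetilde X$ is a single coset, and $\mu_N(X)>1/7>h^{-2}$. Hence $X$ meets at least two cosets of $H'$, while $Y$ lies in a single coset of $H'$. It follows that $|XY|\geq2|Y|$, so $2\alpha_i+\alpha_{2i}\leq1$, a contradiction.
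\end{proof}

\subsection{When $m$ is $13$ or $19$}
Put $B=\pi(A)$.

\begin{lem}\label{support}
We have $|B|\leq2k+2$.
\end{lem}

\begin{proof}
List the numbers $\alpha_i$ in decreasing order as $x_1\geq\dots\geq x_q$. Let $E_a$ be the set of residues corresponding to the first $a$ of them.

A set of $2k+1$ residues is not sum-free, so it contains $i,j,i+j$ for some $(i,j)\neq(0,0)$. (If it contains $0$, take $i=0$ and $j\neq0$.) Lemma \ref{four3} therefore gives
\begin{equation}\label{49}
x_{2k+1}\leq4/9 .
\end{equation}
If $a+b+|B|\geq q+2$, then $E_a+E_b$ meets $B$, by the Cauchy--Davenport theorem. So Lemma \ref{pair} gives
\begin{equation}\label{sorted}
x_a+x_b\leq1\qquad\text{whenever}\quad a+b\geq q+2-|B| .
\end{equation}

Suppose that $|B|\geq2k+3$, and put $n=q+1-|B|\leq4k-1$. By \eqref{sorted} we have $x_1+\dots+x_n\leq n/2$. If $|B|\leq n$, then $\sum x_j\leq n/2<2k$. If $n<|B|\leq4k$, then $n\geq2k+2$, and \eqref{49} gives $\sum x_j<|B|/2\leq2k$. Both conclusions contradict \eqref{total}. So $|B|\geq4k+1$, and \eqref{sorted} holds for $a+b=2k+2$.

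We now bound $|\E_A\gamma|$. A sum of $j$ distinct $q$-th roots of unity has modulus at most $S_j=\sin(\pi j/q)/\sin(\pi/q)$. Put
$$\omega_j=S_j-S_{j-1},\qquad c=-\omega_{4k+1}>0,\qquad v_j=\omega_j+c .$$
The sequence $v_j$ is decreasing, and $v_{4k+1}=0$. With $x_{q+1}=0$, the function $i\mapsto\alpha_i$ equals $\sum_j(x_j-x_{j+1})1_{E_j}$. Hence $|\sum_i\alpha_ie(i/q)|\leq\sum_j\omega_jx_j$, and \eqref{total} yields
$$
2k\,(|\E_A\gamma|+c)\leq\sum_{j=1}^{4k}v_jx_j .
$$

Put $y=x_{2k+1}$. For $j\leq k$ and $j'=2k+2-j$ we have $x_j\leq1-x_{j'}$ and $x_{j'}\geq y$, so
$$v_jx_j+v_{j'}x_{j'}\leq v_j(1-y)+v_{j'}y .$$
Also $x_{k+1}\leq1/2$, and $x_j\leq y$ for $j>2k+1$. Writing $P=v_1+\dots+v_k$ and $R=v_{k+2}+\dots+v_{4k}$, we obtain
\begin{equation}\label{PR}
2k\,(|\E_A\gamma|+c)\leq P(1-y)+\tfrac12v_{k+1}+Ry .
\end{equation}
To four decimal places, the constants are as follows.
$$
\begin{array}{c|c|c|c|c}
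q & c & P & v_{k+1} & R\\ \hline
13 & 0.4681 & 2.8782 & 1.2972 & 3.4768\\
19 & 0.4776 & 4.3244 & 1.3176 & 5.6528
\end{array}
$$
Since $R>P$, inequality \eqref{49} allows us to replace $y$ by $4/9$ in \eqref{PR}. We get $|\E_A\gamma|<0.481$ for $q=13$ and $|\E_A\gamma|<0.452$ for $q=19$. This contradicts Proposition \ref{large}(ii).
\end{proof}

\noindent
By \eqref{total} and Lemma \ref{support}, $2k\leq|B|\leq2k+2$. Moreover $0\notin B$, since otherwise every $\alpha_i$ is at most $1/2$ and $\sum\alpha_i\leq k+1<2k$.

\vspace{2mm}
\noindent
Call a solution of $a+b=d$ with $a,b,d\in B$ a \emph{relation}. Each relation involves at least two distinct elements. Form a graph on $B$ by joining two distinct elements when they occur in a common relation. By Lemma \ref{pair}, $\alpha_i+\alpha_j\leq1$ for every edge $\{i,j\}$. It is therefore enough to find $|B|-2k$ disjoint edges. These edges and the remaining single elements can then be taken as $B_1,\dots,B_{2k}$.

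\vspace{2mm}
\noindent
Any $2k+1$ elements of $B$ contain a relation, which settles the case $|B|\leq2k+1$. Suppose that $|B|=2k+2$ and that no two edges are disjoint. For each element of $B$ there is a relation avoiding it. So the edges do not form a star, and they must form a triangle. For the same reason, each side of the triangle comes from a relation involving only its two ends, and so has the form $\{i,2i\}$. Doubling then permutes the three vertices cyclically. This gives $7i=0$, which is impossible for $q=13$ or $19$.

\subsection{When $m$ is $7$ and $|G|$ is odd}
We prove \eqref{middle}, which here says that $\alpha_0=\alpha_1=\alpha_6=0$. Suppose that this fails. Lemma \ref{pair} then gives
\begin{equation}\label{consec}
\alpha_i+\alpha_{i+1}\leq1\qquad\text{for all }i .
\end{equation}
Put $a=\alpha_3+\alpha_4$, $b=\alpha_2+\alpha_5$ and $c=\alpha_1+\alpha_6$, so that $a\leq1$. By \eqref{total} and Proposition \ref{large}(iii), for every $\lambda\geq0$ we have
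$$\sum_i\alpha_i\big(\lambda-\cos(2\pi i/7)\big)\geq2(\lambda+\tfrac25).$$
The choices $\lambda=1$ and $\lambda=\cos(2\pi/7)$ give
\begin{align}
1.901a+1.223b+0.377c&\geq2.8,\label{F1}\\
1.525a+0.847b&\geq2.046.\label{F2}
\end{align}
All of this is unchanged if we replace $\pi$ by $-\pi$.

\vspace{2mm}
\noindent
Suppose first that $\alpha_4=0$. We have $\alpha_2+\alpha_3\leq1$ by \eqref{consec}, and $\alpha_5+\alpha_3\leq1$ by Lemma \ref{pair}. So $b\leq2(1-a)$, and the left side of \eqref{F2} is at most $1.694$, a contradiction. Thus $\alpha_4>0$, and by symmetry $\alpha_3>0$. Lemma \ref{eight7}, with $i=2$ and $i=5$, now gives
\begin{equation}\label{ab}
a+2b\leq16/7 .
\end{equation}

\noindent
Suppose next that $2\alpha_3+\alpha_6>8/7$. Then $\alpha_6=0$ by Lemma \ref{eight7}. Hence $\alpha_3>1/2$, and $\alpha_0=0$ by Lemma \ref{pair}. So $\alpha_1>0$, and Lemma \ref{four3} gives $a+c=\alpha_1+\alpha_3+\alpha_4\leq4/3$. By \eqref{total} we have $b\geq2/3$. By \eqref{ab}, the left side of \eqref{F2} is then at most
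$$1.525(\tfrac{16}7-2b)+0.847b<2.02,$$
a contradiction.

\vspace{2mm}
\noindent
Thus $2\alpha_3+\alpha_6\leq8/7$, and by symmetry $2\alpha_4+\alpha_1\leq8/7$. So $2a+c\leq16/7$. Together with \eqref{ab} and $a\leq1$, this shows that the left side of \eqref{F1} is at most
$$1.901a+1.223(\tfrac87-\tfrac a2)+0.377(\tfrac{16}7-2a)<2.795 .$$
This contradiction proves \eqref{middle} and completes the proof of Proposition \ref{mainprop}.\qed

\section{Proofs of Theorems \ref{main} and \ref{clas}}

\begin{proof}[Proof of Theorem \ref{main} and of \eqref{exception}]
Since $G$ is solvable and non-trivial, $m>1$. If $G$ is not of type III, then $\nu(m)\geq1/3$, and the theorem follows from \eqref{lower} and Lemma \ref{third}.

Let $G$ be of type III and let $A$ be product-free of density $\alpha=\mu(G)\geq\nu(m)$. Whenever Proposition \ref{mainprop} applies, it gives
\begin{equation}\label{final}
\alpha\leq\frac{2k}{q}=\frac13-\frac1{3q}\leq\frac13-\frac1{3m}=\nu(m).
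\end{equation}
This proves the theorem. It also shows that $\alpha\geq16/49$ is impossible when $m=7$, which proves \eqref{exception}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clas}]
Up to the order of the summands, the only solutions of $i+j=l$ within $[2k,4k+1]\subset\zm$ are
\begin{equation}\label{relations}
\begin{aligned}
2k+2k&=4k,&\qquad(4k+1)+(4k+1)&=2k+1,\\
2k+(2k+1)&=4k+1,&(4k+1)+4k&=2k.
\end{aligned}
\end{equation}
Consider a set $A(\pi,X,Y)$ of the form (i), (ii) or (iii). The first row of \eqref{relations} gives no product inside it, because $X^2$ and $Y^2$ have been removed. The second row matters only in case (iii). There $Y=X^{-1}$, so
$$X^{-1}Y=YX^{-1}=Y^2\qquad\text{and}\qquad Y^{-1}X=XY^{-1}=X^2,$$
and again there is no product. Hence the set is product-free. Since $|X^2|=|X|$ and $|Y^2|=|Y|$, its density is $2k/m=\mu(G)$.

\vspace{2mm}
Conversely, let $A$ be product-free of density $2k/m$. Equality holds in \eqref{final}, so in Proposition \ref{mainprop} we have $q=m$ and $\sum_{i\in B_j}\alpha_i=1$ for every $j$. As $|N|$ is odd, no $\alpha_i$ equals $1/2$. The set
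$$C=\{i:\alpha_i>1/2\}$$
therefore contains exactly one element of each $B_j$, and $|C|=2k$. By Lemma \ref{pair}, $\pi(A)$ is disjoint from $C-C$. In particular, $C$ is sum-free.

After composing $\pi$ with an automorphism of $\zm$, we may assume that $C$ is one of the three sets in Theorem \ref{cyclic}. When $k=1$ the third set is a dilate of the first, and we discard it. In every remaining case $C-C$ contains $[-(2k-1),2k-1]$. Hence $\pi(A)\subset[2k,4k+1]$.

Put $X=A_{2k}$ and $Y=A_{4k+1}$. The set $A_{4k}$ is disjoint from $X^2$, and $A_{2k+1}$ is disjoint from $Y^2$. So $A\subset A(\pi,X,Y)$, and the latter set has
$$2k|N|-(|X^2|-|X|)-(|Y^2|-|Y|)$$
elements. Since $|A|=2k|N|$, we conclude that $A=A(\pi,X,Y)$, $|X^2|=|X|$ and $|Y^2|=|Y|$.

If $X$ and $Y$ are both empty, $A$ is of the form (i). Otherwise, replacing $\pi$ by $-\pi$ if necessary, we may choose $x\in X$. Then $xX=X^2=Xx$. So the set $K=x^{-1}X=Xx^{-1}$ satisfies $K^2=x^{-1}X^2x^{-1}=K$. It is therefore a subgroup of $N$, and it is normalised by $x$. If $Y$ is empty, $A$ is of the form (ii).

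If $Y$ is not empty, then in the same way $Y=yK'$ for a subgroup $K'$ normalised by $y$. Since $A$ is product-free, $X^{-1}Y$ is disjoint from $A_{2k+1}$. So $X^{-1}Y\subset Y^2$, and $X^{-1}\subset Y^2y^{-1}=Y$. By symmetry $Y^{-1}\subset X$. Thus $Y=X^{-1}=x^{-1}K$, and $A$ is of the form (iii).
\end{proof}

\section{Concluding remarks}

\noindent
We expect that $\mu(G)=2/7$ also for solvable groups of even order with $m=7$. The affine group of the field with eight elements is an example of such a group. Our argument fails for these groups in two places. They may have real irreducible representations of degree $7$ or $8$, which Section \ref{character} does not exclude at density $2/7$. Also, the proof of Lemma \ref{eight7} would have to allow for subgroups of index $2$, $4$ and $6$, and for non-normal subgroups.

\vspace{2mm}
\noindent
Solvability enters the proof of Proposition \ref{mainprop} only through Lemma \ref{degree}. In particular, the equality $\mu(G)=\nu(m)$ holds for every finite group with $m\notin\{1,7\}$ that has no irreducible representation of degree $d$ with $2\leq d\leq9$.

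\end{document}
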